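\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\Rs}{\mathsf{R}}
\newcommand{\sm}{\mathrm{sc}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
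\newtheorem{Lemma}[Theorem]{Lemma}

\begin{document}
\title[Exact rate of convergence for Gaussian matrix-valued processes]{The exact rate of convergence of the empirical spectral distribution of Gaussian matrix-valued processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider an $n\times n$ symmetric matrix-valued process whose entries are independent copies of a centered Gaussian process, shifted by an arbitrary deterministic matrix. We determine, up to universal constants, the expected supremum over time of the Wasserstein distance between its empirical spectral measure and the corresponding free convolution. No regularity is assumed on the covariance or on the shift. For bounded shifts and bounded paths the rate is exactly $\sqrt{\log n}/n$, and we identify the leading constant, uniformly in time. We also show that, when the variance is bounded, boundedness of the paths is necessary and sufficient for uniform convergence. This sharpens a theorem of Jaramillo, Pardo and P\'erez and removes both of its hypotheses. The main tool is a local law with Gaussian tails and no logarithmic loss, valid for every deformation of the Gaussian orthogonal ensemble.
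\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X(t);t\in\T)$ be a centered Gaussian process with covariance function $R$, and let $\{X_{i,j};i\le j\}$ be independent copies of $X$. Given a deterministic real symmetric $n\times n$ matrix $A^{(n)}$, define the symmetric matrix-valued process $Y^{(n)}$ by
\begin{equation}\label{eq:Y}
Y^{(n)}_{i,j}(t):=A^{(n)}_{i,j}+\begin{cases}n^{-1/2}X_{i,j}(t)&\text{if }i<j,\\ (2/n)^{1/2}X_{i,i}(t)&\text{if }i=j.\end{cases}
\end{equation}
We write $\mu^{(n)}_t$ and $\alpha^{(n)}$ for the empirical spectral measures of $Y^{(n)}(t)$ and $A^{(n)}$. The parameter set $\T$ is any countable set. This covers processes on $[0,T]$ with continuous or right-continuous paths, for which all suprema below can be computed on a countable dense set. Our aim is to find when, and how fast, $\mu^{(n)}_t$ approaches its deterministic counterpart uniformly in $t$.

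For Brownian entries, the convergence of $\mu^{(n)}$ goes back to Rogers and Shi \cite{RoSh} and C\'epa and L\'epingle \cite{CeLe}. Fractional Brownian motion with $H>1/2$ was treated in \cite{PaPePe}. Jaramillo, Pardo and P\'erez \cite{JPP} proved convergence in probability, uniformly on compact intervals, under two hypotheses on $R$: a differentiability condition (H1), needed for Skorokhod integration, and a H\"older condition (H2), needed for tightness. Their limit, described through Burgers' equation, is the free convolution $\alpha\boxplus\sm_{R(t,t)}$, where $\alpha$ is the weak limit of $\alpha^{(n)}$ and $\sm_v$ is the semicircle law of variance $v$. Later works treat equations driven by fractional Brownian motion \cite{SYY}, the Brownian sheet \cite{SXY}, and the fluctuations of smooth linear statistics when $A^{(n)}=0$ \cite{DJP}.

Rates of convergence are known in two settings. For a single undeformed matrix, Dallaporta \cite{Da} obtained the upper bound $C\sqrt{\log n}/n$ in Wasserstein distance. Local laws without logarithmic loss were proved in \cite{CMS} for Wigner matrices and in \cite{BMP} for $\beta$-ensembles; see also \cite[Appendix C]{HeKn}. For Dyson Brownian motion, Huang and Landon \cite{HuLa} allow arbitrary bounded initial data, as well as general $\beta$ and potentials. They prove, for short times, a local law and rigidity estimates that are optimal up to powers of $\log n$. Quantitative propagation of chaos is studied in \cite{GLM}, and confinement of the spectrum in \cite{HuXu}. To our knowledge, the exact order was not known for a general shift, even at a fixed time, nor uniformly in time for a general covariance.

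Our result is expressed in terms of
\[
\sigma^2:=\sup_{t\in\T}R(t,t),\qquad w:=\E\Big[\sup_{t\in\T}|X(t)|\Big],\qquad \nu^{(n)}_t:=\alpha^{(n)}\boxplus\sm_{R(t,t)}.
\]
Recall that $X$ is almost surely bounded if $w<\infty$, and almost surely unbounded otherwise \cite{LeTa}. Let $\rho^{(n)}_t$ be the density of $\nu^{(n)}_t$, let $|\cdot|$ denote Lebesgue measure, and set
\[
\Ec_t:=\int_\R\sqrt{\log\big(1+nR(t,t)\rho^{(n)}_t(x)^2\big)}\,\ud x,\qquad \ell_t:=|\supp\nu^{(n)}_t|,
\]
both being zero if $R(t,t)=0$. We put $\Ec_*:=\sup_t\Ec_t$ and $\ell_*:=\sup_t\ell_t$. The Wasserstein distance $W_1$ is the $L^1$ distance between distribution functions. Throughout, $c$ and $C$ are positive \emph{universal} constants that may change from line to line.

\begin{Theorem}\label{thm:main}
For every $n\ge3$, every $A^{(n)}$ and every $X$ with $w<\infty$,
\begin{equation}\label{eq:order}
c\,\frac{\Ec_*+w}{n}\le\E\Big[\sup_{t\in\T}W_1(\mu^{(n)}_t,\nu^{(n)}_t)\Big]\le C\,\frac{\Ec_*+w}{n}.
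\end{equation}
Moreover, with $\kappa:=\sqrt2\,\pi^{-3/2}$,
\begin{align}
\E\Big[\big|nW_1(\mu^{(n)}_t,\nu^{(n)}_t)-\kappa\,\Ec_t\big|\Big]&\le C\ell_t\qquad\text{for every }t\in\T,\label{eq:fixed}\\
\E\Big[\sup_{t\in\T}\big|nW_1(\mu^{(n)}_t,\nu^{(n)}_t)-\kappa\,\Ec_t\big|\Big]&\le C\big(w+\ell_*\sqrt{\log\log n}\big).\label{eq:unif}
\end{align}
\end{Theorem}

To interpret these bounds, write $v=R(t,t)$. Since $\rho^{(n)}_t\le1/(\pi\sqrt v)$ \cite{Bi}, we have $\pi\sqrt v\le\ell_t\le2\|A^{(n)}\|+4\sqrt v$ and, by concavity of the logarithm,
\begin{equation}\label{eq:Ebounds}
\pi\sqrt{v\log(1+n/\pi^2)}\le\Ec_t\le\min\Big\{\sqrt{nv},\ \ell_t\sqrt{\log(1+n/\pi^2)}\Big\}.
\end{equation}
Thus, if $\|A^{(n)}\|$ stays bounded and $\sigma>0$, the rate is exactly $\sqrt{\log n}/n$, however rough the paths are, and \eqref{eq:unif} gives the leading term. For instance, when $A^{(n)}=0$,
\[
\sup_{t\in\T}\bigg|\frac{n}{\sqrt{\log n}}\,W_1(\mu^{(n)}_t,\sm_{R(t,t)})-\frac{4\sqrt2}{\pi^{3/2}}\sqrt{R(t,t)}\bigg|\longrightarrow0\qquad\text{in }L^1.
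\]
For arbitrary shifts the rate is never worse than $n^{-1/2}$. By Lemma \ref{lem:free}, this order is attained when the eigenvalues of $A^{(n)}$ are $2\sigma/\sqrt n$ apart. We do not know whether the factor $\sqrt{\log\log n}$ in the error term of \eqref{eq:unif} is needed.

The second result replaces (H1) and (H2) by a necessary and sufficient condition. Let $d_L\le1$ be the L\'evy distance, which metrizes weak convergence.

\begin{Theorem}\label{thm:iff}
Assume that $\sigma<\infty$ and that $\alpha^{(n)}$ converges weakly to a probability measure $\alpha$. Put $\mu_t:=\alpha\boxplus\sm_{R(t,t)}$. If $w<\infty$, then $\sup_td_L(\mu^{(n)}_t,\mu_t)\to0$ almost surely. If $w=\infty$, then $\sup_td_L(\mu^{(n)}_t,\mu_t)=1$ almost surely, for every $n$.
\end{Theorem}

Both theorems rest on the following local law, which has no assumption on the shift or on the spectral parameter.

\begin{Theorem}\label{thm:local}
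For every $n$, $A^{(n)}$, $t\in\T$, $z\in\C_+$ and $u\ge0$,
\[
\Pb\bigg[\Big|\int_\R\frac{(\mu^{(n)}_t-\nu^{(n)}_t)(\ud x)}{x-z}\Big|\ge\frac{u}{n\Im z}\bigg]\le Ce^{-cu^2}.
\]
\end{Theorem}

We do not integrate with respect to $X$. At a fixed time, $Y^{(n)}(t)$ has the law of a matrix Brownian motion, which we follow along the characteristics of Burgers' equation as in \cite{HuLa,Bo}. The new observation is that the rescaled error obeys an equation whose damping is proportional to the intensity of its noise. This removes the logarithms. It follows that the eigenvalue counting function is Gaussian up to a bounded error; for $A^{(n)}=0$, its central limit theorem is due to Gustavsson \cite{Gu} and O'Rourke \cite{OR}. Uniformity in $t$ comes from generic chaining, a symmetry argument of Schechtman \cite{Sc}, and a restart of the Brownian motion.

Section \ref{sec:prelim} contains the preliminaries. In Section \ref{sec:evolution} we derive the evolution equations and prove Theorem \ref{thm:local}. Section \ref{sec:counting} studies the counting function at a fixed time, and Section \ref{sec:uniform} contains the proofs of Theorems \ref{thm:main} and \ref{thm:iff}.

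\section{Preliminaries on free convolution and Gaussian processes}\label{sec:prelim}

Fix $n$ and a symmetric matrix $A$ with eigenvalues $a_1,\dots,a_n$ and empirical spectral measure $\alpha_A$. It is convenient to work with measures of mass $n$. For such a measure $\nu$, we consider
\[
N(x)=\nu((-\infty,x]),\qquad m(z)=\int\frac{\nu(\ud y)}{y-z},\qquad L(z)=\int\log(y-z)\,\nu(\ud y),
\]
where $z\in\C_+$ and the argument lies in $(-\pi,0)$. Primes denote derivatives in $z$.

Let $B$ be the symmetric matrix Brownian motion whose entries at time $s$ have variance $s$ off the diagonal and $2s$ on it, and let $(\Fc_s)$ be its filtration. Put $M_s:=A+B_s$. We write $N_s,m_s,L_s$ for the above functions when $\nu$ is the counting measure of the eigenvalues $\lambda_i(s)$ of $M_s$. We write $\wh N_s,\wh m_s,\wh L_s$ when $\nu$ is $\wh\nu_s:=n(\alpha_A\boxplus\sm_{ns})$, whose density is denoted by $\varrho_s$. Set
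\[
\Delta(A,s):=\E\!\int|N_s-\wh N_s|\,\ud x,\quad\ \Ec(A,s):=\int\!\sqrt{\log(1+s\varrho_s^2)}\,\ud x,\quad\ \ell(A,s):=|\supp\wh\nu_s|.
\]
For $A=A^{(n)}$ and $s=R(t,t)/n$, the matrix $M_s$ has the law of $Y^{(n)}(t)$, and these quantities equal $n\E[W_1(\mu^{(n)}_t,\nu^{(n)}_t)]$, $\Ec_t$ and $\ell_t$. All three are multiplied by $b$ when $(A,s)$ is replaced by $(bA,b^2s)$. We may therefore often take $s=1$, and then we omit the subscript.

We use the following facts from Pastur \cite{Pa} and Biane \cite{Bi}. For $s>0$, the number $\wh m_s(z)$ is the unique solution in $\C_+$ of
\begin{equation}\label{eq:sub}
\wh m_s(z)=m_0(z+s\wh m_s(z)).
\end{equation}
The function $\wh m_s$ is bounded and extends continuously to $\R$, where $\Im\wh m_s=\pi\varrho_s$. For $s=1$, put
\[
H(\omega):=\omega-m_0(\omega),\qquad y(u):=\inf\Big\{y>0:\sum_i|a_i-u-\ii y|^{-2}\le1\Big\}.
\]
Then $y$ is continuous, $\psi(u):=H(u+\ii y(u))$ is an increasing homeomorphism of $\R$, and $\pi\varrho(\psi(u))=y(u)$.

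Equation \eqref{eq:sub} implies
\begin{equation}\label{eq:Lhat}
\wh L_s(z)=L_0(z+s\wh m_s(z))+\tfrac s2\,\wh m_s(z)^2,
\end{equation}
since both sides have the same derivative and their difference vanishes at infinity. We also recall that, for compactly supported probability measures,
\begin{equation}\label{eq:contr}
W_1(\alpha\boxplus\sm_v,\alpha'\boxplus\sm_v)\le W_1(\alpha,\alpha'),\qquad W_1(\alpha\boxplus\sm_v,\alpha)\le\sqrt v.
\end{equation}
These follow from Lidskii's inequality $\sum_i|\lambda_i(P)-\lambda_i(P')|\le\tr|P-P'|$, by adding one Gaussian matrix to large diagonal matrices that approximate $\alpha$ and $\alpha'$.

The next lemma replaces regularity assumptions on $\varrho_s$. Define
\[
\Omega_s:=\Big\{u\in\R:s\sum_i(a_i-u)^{-2}>1\Big\},\qquad g_s(x):=\sup_{\eta>0}|\wh m_s'(x+\ii\eta)|.
\]
Note that $g_s(x)=\int(y-x)^{-2}\wh\nu_s(\ud y)$ for $x\notin\supp\wh\nu_s$, and that, for all $x$,
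\begin{equation}\label{eq:grho}
|\Im\wh m_s(x+\ii\eta)-\pi\varrho_s(x)|\le\eta\,g_s(x).
\end{equation}

\begin{Lemma}\label{lem:free}
Let $s>0$ and $\ell=\ell(A,s)$. Then
\begin{equation}\label{eq:Omega}
\tfrac38|\Omega_s|\le\big|\{\sqrt s\,\varrho_s>1/(2\pi)\}\big|\le\ell\le2|\Omega_s|,
\end{equation}
and, for every $\lambda>0$,
\begin{equation}\label{eq:weak}
|\{sg_s>\lambda\}|\le\frac{C\ell}{\lambda},\qquad\int_{\R\setminus\supp\wh\nu_s}sg_s\,\ud x\le\frac\ell2.
\end{equation}
\end{Lemma}

\begin{proof}
Take $s=1$. We use twice that $\Re\frac1{1-\zeta}\ge\frac12$ when $|\zeta|\le1$ and $\zeta\ne1$.

Let $u\ne u'$, $\omega=u+\ii y(u)$ and $\omega'=u'+\ii y(u')$. Then $\psi(u)-\psi(u')=(\omega-\omega')(1-\zeta)$, where $\zeta=\sum_i(a_i-\omega)^{-1}(a_i-\omega')^{-1}$ satisfies $|\zeta|\le1$ by the Cauchy--Schwarz inequality. Dividing by $1-\zeta$ and taking real parts shows that $\psi$ is $2$-Lipschitz. As $\Omega=\{y>0\}$ is a finite union of intervals, $\ell=|\psi(\Omega)|\le2|\Omega|$.

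The set $\Omega':=\{y>1/2\}$ is also a finite union of bounded intervals. The continuous function $\chi(u):=\Re H(u+\ii\max\{y(u),1/2\})$ equals $\psi$ on $\Omega'$, and $\chi(u)-u\to0$ as $|u|\to\infty$. Adding up the increments of $\chi(u)-u$ over $\R$, we get
\[
|\psi(\Omega')|=|\Omega'|+\int_{\R\setminus\Omega'}\Re m_0'(u+\ii/2)\,\ud u.
\]
For $u\notin\Omega'$, each $d_i:=a_i-u$ satisfies $d_i^2\ge3/4$, and hence
\[
\Re m_0'(u+\ii/2)=\sum_i\frac{d_i^2-1/4}{(d_i^2+1/4)^2}\ge\frac38\sum_id_i^{-2}\ge\frac38\mathbf 1_\Omega(u).
\]
Since $\psi(\Omega')=\{\varrho>1/(2\pi)\}$, this proves \eqref{eq:Omega}.

By \eqref{eq:sub}, $1+\wh m'(z)=1/(1-\zeta)$ with $\zeta=m_0'(z+\wh m(z))$, and
\begin{equation}\label{eq:zeta}
|\zeta|\le\frac{\Im\wh m(z)}{\Im z+\Im\wh m(z)}<1.
\end{equation}
Thus $\Re\wh m'\ge-1/2$. Moreover $\wh m'(z)=O(|z|^{-2})$ at infinity. By Herglotz's theorem, $\Re\wh m'$ is the Poisson integral of a signed measure $\varsigma\ge-\frac12\ud x$. Off the support of $\wh\nu$, this measure has density $g\ge0$. So $\varsigma$ is finite, and its negative part has mass at most $\ell/2$. Also $\varsigma(\R)=\lim_{\eta\to\infty}\pi\eta\Re\wh m'(\ii\eta)=0$, so its positive part has the same mass. This gives the second bound in \eqref{eq:weak}.

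Finally, $\wh m'(z)=\frac1{\pi\ii}\int\frac{\varsigma(\ud y)}{y-z}$. The maximal Poisson and conjugate Poisson integrals are of weak type $(1,1)$, by the corresponding bounds for the maximal function and the maximal Hilbert transform \cite[Chapters 2 and 5]{Gr}. Therefore $|\{g>\lambda\}|\le C|\varsigma|(\R)/\lambda\le C\ell/\lambda$.
\end{proof}

We record three consequences. The sets $\Omega_s$ increase with $s$, so for $r\le s$ and every measurable $S\subset\R$,
\begin{equation}\label{eq:cons}
\ell(A,r)\le6\ell(A,s),\qquad\ell(A,s)\le C\Ec(A,s),\qquad\int_S\log(2+sg_s)\,\ud x\le C\big(|S|+\ell(A,s)\big).
\end{equation}
Since $\Omega_r\uparrow\Omega_s$ as $r\uparrow s$, we also have $\ell(A^{(n)},s)\le6\ell_*$ for all $s\le\sigma^2/n$.

We turn to Gaussian processes. Let $\|\cdot\|_{\psi_2}$ be the sub-Gaussian norm, and let $d(t,t'):=\|X(t)-X(t')\|_2$. Let $\mathbf X(t)\in\R^k$ be a vector of independent copies of $X(t)$. Gaussian concentration states that $\|F(\mathbf X(t))-\E[F(\mathbf X(t))]\|_{\psi_2}\le C\sqrt{R(t,t)}$ for every $2$-Lipschitz function $F$.

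\begin{Lemma}\label{lem:chain}
\emph{(a)} If $F$ is $2$-Lipschitz and $R(t,t)=R(t',t')$, then
\[
\|F(\mathbf X(t))-F(\mathbf X(t'))\|_{\psi_2}\le Cd(t,t').
\]
\emph{(b)} Let $\T$ be partitioned into $J$ classes. Let $(Z_t)$ be a process such that $\|Z_t\|_{\psi_2}\le b$ for all $t$, and $\|Z_t-Z_{t'}\|_{\psi_2}\le d(t,t')$ whenever $t,t'$ are in the same class. Then
\[
\E\big[\sup\nolimits_t|Z_t|\big]\le C\big(w+b\sqrt{\log(2J)}\big).
\]
\end{Lemma}

\begin{proof}
Part (a) is the argument of \cite{Sc}. The vectors $P_\pm=(\mathbf X(t)\pm\mathbf X(t'))/2$ are independent. Given $P_+$, the difference $F(P_++P_-)-F(P_+-P_-)$ is an odd $4$-Lipschitz function of $P_-$, so Gaussian concentration applies with mean zero.

For (b), the increments on each class are sub-Gaussian for the distance $\min\{d,2b\}$. Talagrand's functional $\gamma_2$ for this distance is at most $\gamma_2(\T,d)\le Cw$, by the majorizing measure theorem. The generic chaining tail bound states that the oscillation exceeds $C(\gamma_2+u\cdot\mathrm{diameter})$ with probability at most $2e^{-u^2}$; see \cite[Theorems 8.5.5 and 8.6.1]{Ve} for both results. Hence, on each class, $\Pb[\sup|Z_t|>C(w+bu)]\le4e^{-u^2}$. A union bound concludes the proof.
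\end{proof}

\section{Stochastic evolution of the Cauchy transform}\label{sec:evolution}

Define the rescaled error $V_s(z):=(m_s(z)-\wh m_s(z))\Im z$, and note that $|V_s|\le2n$. Fix $z\in\C_+$ and set, for $s\in[0,1]$,
\[
\mf:=\wh m_1(z),\qquad z_s:=z+(1-s)\mf,\qquad\eta_s:=\Im z_s.
\]
By \eqref{eq:sub}, $\wh m_s(z_s)=\mf$ for all $s$. From now on, a function with time index $s$ and no argument is evaluated at $z_s$. We put $\Rs_s:=(M_s-z_s)^{-1}$, with eigenvalues $\rr_i=(\lambda_i(s)-z_s)^{-1}$, and
\[
\beta_s:=m_s'-\frac{\Im m_s}{\eta_s},\qquad q_s:=\sum_i(\Im\rr_i)^2=\eta_s^2\sum_i|\rr_i|^4.
\]

\begin{Lemma}\label{lem:evol}
Along the characteristic,
\begin{align}
\ud(L_s-\wh L_s)&=\tr(\Rs_s\,\ud B_s)-\frac12\Big(\frac{V_s^2}{\eta_s^2}+m_s'\Big)\ud s,\label{eq:dL}\\
\ud V_s&=-\eta_s\tr(\Rs_s^2\,\ud B_s)+\Big(\beta_sV_s+\eta_s\sum_i\rr_i^3+\frac{V_s\Im V_s}{\eta_s^2}\Big)\ud s.\label{eq:dV}
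\end{align}
In addition,
\begin{equation}\label{eq:key}
\Re\beta_s=-2q_s,\qquad\Big|\eta_s\sum_i\rr_i^3-\frac{\beta_s}{2\ii}\Big|\le2q_s.
\end{equation}
\end{Lemma}

\begin{proof}
For symmetric $P$ and $P'$, the It\^o rules are $\ud B\,P\,\ud B=(P+(\tr P)I)\ud s$ and $\tr(P\,\ud B)\tr(P'\ud B)=2\tr(PP')\ud s$. At a fixed spectral parameter they give
\[
\ud L=\tr(\Rs\,\ud B)-\tfrac12(m^2+m')\ud s,\qquad\ud m=-\tr(\Rs^2\ud B)+(mm'+\tfrac12m'')\ud s.
\]
Now use $\dot z_s=-\mf$ and $L'=-m$. By \eqref{eq:Lhat}, $\wh L_s(z_s)=L_0(z_0)+s\mf^2/2$, which yields \eqref{eq:dL}. Since $\dot\eta_s=-\Im\mf=-\Im m_s+\Im V_s/\eta_s$, we also obtain \eqref{eq:dV}.

Finally, $\Im\rr_i=\eta_s|\rr_i|^2$ and $\rr_i=\bar\rr_i+2\ii\Im\rr_i$. Therefore $\beta_s=2\ii\sum_i\rr_i\Im\rr_i$ and $\eta_s\rr_i^3=\rr_i\Im\rr_i+2\ii\eta_s\rr_i^2\Im\rr_i$. These identities imply \eqref{eq:key}.
\end{proof}

The deterministic analogue of $q_s$ is $\wh q_s:=\frac12(\Im\mf/\eta_s-\Re\wh m_s')\ge0$. We set
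\[
Q_s:=\int_0^sq_r\,\ud r,\qquad\wh Q_s:=\int_0^s\wh q_r\,\ud r,\qquad\xi_s:=|V_s|+\eta_s^2|m_s'-\wh m_s'|.
\]
Let also $h(z):=\eta_0\eta_1=(\Im z)^2+\Im z\,\Im\wh m_1(z)$. Since $\eta_s$ is affine in $s$ and $q_s\le\Im m_s/\eta_s$, we have, for $r\le s$,
\begin{equation}\label{eq:clock}
\begin{gathered}
\int_0^s\frac{\ud r}{\eta_r^2}=\frac{s}{\eta_0\eta_s}\le\frac1{h(z)},\qquad|Q_s-\wh Q_s|\le\frac12\int_0^s\frac{\xi_r}{\eta_r^2}\,\ud r,\\
Q_s-Q_r\le\log\frac{\eta_r}{\eta_s}+\int_r^s\frac{|V_{r'}|}{\eta_{r'}^2}\,\ud r'.
\end{gathered}
\end{equation}
Cauchy's formula on the circle with center $z_s$ and radius $\eta_s/2$ gives, for $p\ge1$,
\begin{equation}\label{eq:cauchy}
\|\xi_s\|_p\le5\sup_{z'\in\C_+}\|V_s(z')\|_p.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The law of $V_s(z)$ is invariant under $(A,s,z)\mapsto(bA,b^2s,bz)$. It thus suffices to show that $\Pb[|V_1(z)|\ge u]\le Ce^{-cu^2}$. For fixed $n$, let
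\[
K:=\sup_{A,s,z}\E[|V_s(z)|]=\sup_{A,z}\E[|V_1(z)|]\le2n.
\]
We first prove that
\begin{equation}\label{eq:tailK}
\Pb[|V_1(z)|\ge u]\le C(1+\log_+K)e^{-cu^2}\qquad\text{if }1\le u\le h:=h(z).
\end{equation}

\emph{Step 1: stopping times.} Put $h':=\max\{h,Ke^{u^2}\}$, and let $s_*\in(0,1]$ solve $s_*/(\eta_0\eta_{s_*})=1/h'$. Then $\eta_{s_*}/\eta_1\le h'/h$. By \eqref{eq:cauchy} and Markov's inequality, the event
\[
\Gc:=\Big\{\int_0^{s_*}\xi_r\eta_r^{-2}\,\ud r<1\Big\}\in\Fc_{s_*}
\]
satisfies $\Pb[\Gc^c]\le5K/h'\le5e^{-u^2}$. Let $\tau_1:=s_*\wedge\inf\{s:\int_0^s\xi_r\eta_r^{-2}\ud r\ge1\}$. Set $\tau:=\tau_1$ on $\Gc^c$, and $\tau:=1\wedge\inf\{s\ge s_*:|V_s|\ge u\}$ on $\Gc$. By \eqref{eq:clock} and $u\le h$,
\begin{equation}\label{eq:stop}
\int_0^\tau\frac{|V_s|}{\eta_s^2}\,\ud s\le2,\qquad|Q_{\tau_1}-\wh Q_{\tau_1}|\le\frac12,\qquad Q_\tau-Q_{\tau_1}\le1+u^2+\log_+K.
\end{equation}

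\emph{Step 2: a Lyapunov function.} Let $U:=V-\ii/2$. By \eqref{eq:dV} and \eqref{eq:key}, the drift of $|U|^2$ is at most
\[
q\big(-4|U|^2+4|U|+2\big)+3(1+|U|^2)\frac{|V|}{\eta^2},
\]
where we used $2|U||V|\le3(1+|U|^2)$. Its quadratic variation grows at rate at most $8q|U|^2$. Define
\[
b_s:=\frac14\exp\Big(-3\int_0^s\frac{|V_r|}{\eta_r^2}\,\ud r\Big),\qquad\Phi_s:=\exp\big(b_s(1+|U_s|^2)\big).
\]
On $[0,\tau]$ we have $b_*\le b_s\le1/4$, with $b_*:=e^{-6}/4$. The derivative of $b_s$ cancels the last term of the drift above. By It\^o's formula, the drift of $\Phi$ on $[0,\tau]$ is therefore at most
\begin{equation}\label{eq:drift}
b\,q\,\Phi\,\big(-3|U|^2+4|U|+2\big)\le b_*q\,(C_1-\Phi),
\end{equation}
for a universal $C_1\ge\Phi_0$. To see the last inequality, treat $|U|\ge2$ and $|U|<2$ separately. All the processes involved are bounded, so the stochastic integrals are martingales.

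By \eqref{eq:drift}, the process $e^{b_*Q}(\Phi-C_1)$ stopped at $\tau$ is a supermartingale, and it starts from a nonpositive value. We evaluate it at $\tau_1$. By \eqref{eq:stop}, $Q_{\tau_1}\le\wh Q_{s_*}+1/2$ always, and $Q_{\tau_1}\ge\wh Q_{s_*}-1/2$ on $\Gc$. As $\wh Q_{s_*}$ is deterministic, we obtain $\E[\Phi_{s_*}\mathbf 1_\Gc]\le C$. Using \eqref{eq:drift} between $s_*$ and $\tau$,
\[
\E[\Phi_\tau\mathbf 1_\Gc]\le C+C\,\E[Q_\tau-Q_{\tau_1}]\le C(1+u^2+\log_+K).
\]
On $\Gc\cap\{|V_1|\ge u\}$ we have $|V_\tau|\ge u$, and so $\Phi_\tau\ge e^{b_*u^2/4}$. This proves \eqref{eq:tailK}.

\emph{Step 3: the remaining values of $z$.} Let $z=x+\ii\eta$, and let $u\ge1$ with $u>h(z)$. Choose $z'=x+\ii\eta'$ with $\eta'>\eta$ and $h(z')=u$. For any Cauchy transform $m$ of a positive measure, $y\Im m(x+\ii y)$ is nondecreasing in $y$, and $|m'(x+\ii y)|\le\Im m(x+\ii y)/y$. Integrating in $y$ gives $\eta|m(z)-m(z')|\le\eta'\Im m(z')$. We apply this to $m_1$ and $\wh m_1$, and use $\eta'\Im\wh m_1(z')\le u$. The result is
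\[
|V_1(z)|\le2|V_1(z')|+2u.
\]
By \eqref{eq:tailK} at $z'$, we conclude that $\Pb[|V_1(z)|\ge4u]\le C(1+\log_+K)e^{-cu^2}$ for all $A$, all $z$ and all $u\ge1$. Integrating in $u$ yields $K\le C(1+\log_+K)$. Since $K$ is finite, it is bounded by a universal constant, and the theorem follows.
\end{proof}

\section{The eigenvalue counting function at a fixed time}\label{sec:counting}

This section establishes the following estimates.

\begin{Proposition}\label{prop:fixed}
Let $0\le r<s$ and $\ell=\ell(A,s)$. Then
\begin{enumerate}
\item[(i)] $|\Delta(A,s)-\kappa\,\Ec(A,s)|\le C\ell$;
\item[(ii)] $\Delta(A,s)\ge c\,\Ec(A,s)$;
\item[(iii)] $\E\int\big|\E[N_s(x)-\wh N_s(x)\,|\,\Fc_r]\big|\,\ud x\le C\ell\sqrt{\log(2s/(s-r))}$;
\item[(iv)] $\E\big[\sup_{r'\le s/2}\ell(M_s,r')\big]\le C\ell$.
\end{enumerate}
\end{Proposition}

By scaling we take $s=1$. The proof uses one lemma that holds at every point, and a second one for points far from the support.

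\begin{Lemma}\label{lem:gauss}
For every $x\in\R$ there are a martingale $\Mc$ starting from zero and, on an extension of the probability space, a centered Gaussian variable $\mathcal N$, such that
\begin{gather*}
\|\pi(N(x)-\wh N(x))-\Mc_1\|_2+\|\Mc_1-\mathcal N\|_2\le C,\\
\big|\E[\mathcal N^2]-\log(1+\varrho(x)^2)\big|\le C\log(2+g(x)),
\end{gather*}
and $\E[\Mc_r^2]\le C\log(2/(1-r))$ for $r<1$.
\end{Lemma}

\begin{proof}
Choose $z=x+\ii\eta$ with $h(z)=1$. Then $\eta=1/\eta_0\le1$. For $d\ge0$,
\[
0\le\operatorname{arccot}d-\frac d{1+d^2}=\int_d^\infty\frac{2\,\ud y}{(1+y^2)^2}\le\frac\pi{1+d^2}.
\]
Taking $d=|y-x|/\eta$ and integrating in $y$, we get a form of Pleijel's inequality, valid for any finite compactly supported positive measure:
\[
|\pi N(x)+\Im L(z)+\eta\Re m(z)|\le\pi\eta\Im m(z).
\]
As $\eta\Im\wh m(z)\le1$, it follows that
\begin{equation}\label{eq:pleijel}
\big|\pi(N(x)-\wh N(x))+\Im(L(z)-\wh L(z))\big|\le C(1+|V_1(z)|).
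\end{equation}

Let $\Mc_r:=-\int_0^r\tr(\Im\Rs_s\,\ud B_s)$, so that $\langle\Mc\rangle=2Q$. By \eqref{eq:sub}, $\wh m_s'(z_s)=\zeta/(1-s\zeta)$, with $\zeta$ as in \eqref{eq:zeta}. Hence
\begin{equation}\label{eq:intm}
\int_0^1\wh m_s'(z_s)\,\ud s=-\log(1-\zeta)=\log(1+\wh m'(z)),
\end{equation}
whose imaginary part lies in $[-\pi/2,\pi/2]$. Thus \eqref{eq:dL} gives
\[
\big|\Im(L(z)-\wh L(z))+\Mc_1\big|\le\frac\pi4+\frac12\int_0^1\frac{|V_s|^2+\xi_s}{\eta_s^2}\,\ud s.
\]
By Theorem \ref{thm:local}, \eqref{eq:cauchy} and $\int_0^1\eta_s^{-2}\ud s=1$, the right-hand side has $L^2$ norm at most $C$. So does the right-hand side of \eqref{eq:pleijel}. This proves the first bound.

In the same way, \eqref{eq:clock} gives $\E[|Q_1-\wh Q_1|]\le C$. Since $\eta_r\ge(1-r)\eta_0$, it also gives the bound on $\E[\Mc_r^2]=2\E[Q_r]$. By the Dambis--Dubins--Schwarz theorem, $\Mc_1=\mathsf b(2Q_1)$ for a Brownian motion $\mathsf b$ in whose filtration $2Q_1$ is a stopping time. Put $\mathcal N:=\mathsf b(2\wh Q_1)$. Then $\|\Mc_1-\mathcal N\|_2^2=2\E[|Q_1-\wh Q_1|]\le C$.

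Finally, by \eqref{eq:intm},
\[
\E[\mathcal N^2]=2\wh Q_1=2\log\eta_0-\log|1+\wh m'(z)|.
\]
Here $1/2\le|1+\wh m'(z)|\le1+g(x)$. Also $\eta_0\ge1$, and $|\eta_0-\pi\varrho(x)|\le1+g(x)$ by \eqref{eq:grho}. So $\eta_0$ and $\sqrt{1+\varrho(x)^2}$ differ by a factor of at most $C(1+g(x))$. The estimate on the variance follows.
\end{proof}

Let $\Dc:=\{x\notin\supp\wh\nu:g(x)\le1/10\}$. By \eqref{eq:weak},
\begin{equation}\label{eq:D}
|\R\setminus\Dc|\le6\ell,\qquad\int_\Dc g\,\ud x\le\ell/2.
\end{equation}
The next proof uses a barrier that moves along a characteristic, an idea that also appears in \cite{HuXu}.

\begin{Lemma}\label{lem:far}
Let $x\in\Dc$. With probability at least $1-Cg(x)^2$, we have $N(x)=\wh N(x)$ and $\sum_i(\lambda_i(1)-x)^{-2}\le3/2$.
\end{Lemma}

\begin{proof}
Put $\theta:=g(x)$, and consider the characteristic ending at $z=x+\ii$. Then $\eta_s\ge1$, $\Im\mf\le\theta$ and $\Im m_s\le\theta+|V_s|$. Let $\tau$ be the first time at which $|V_s|=1/2$. We have $\Re\beta_s\le0$, $q_s\le(\Im m_s)^2$ and $\eta_s\sum_i|\rr_i|^3\le\Im m_s$. By \eqref{eq:dV}, the drift of $|V|^2$ before $\tau$ is at most
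\[
|V|^2+2|V|\Im m+2(\Im m)^2\le C(|V|^2+\theta^2).
\]
Gronwall's inequality gives $\E[|V_{1\wedge\tau}|^2]\le C\theta^2$, and so $\Pb[\tau\le1]\le C\theta^2$.

Suppose that $\tau>1$. The real point $x_s:=x+(1-s)\wh m(x)$ satisfies $|z_s-x_s|\le1+\theta$. If $x_s$ were an eigenvalue of $M_s$, we would have $\Im m_s\ge(1+\theta)^{-2}>\theta+1/2$, which is impossible. By continuity of the eigenvalues, $N(x)=N_0(x_0)$. On the other hand, taking imaginary parts in \eqref{eq:Lhat} as its argument tends to $x$ gives $\wh N(x)=N_0(x_0)$.

Lastly, with $d_i=\lambda_i(1)-x$, we have $\sum_i(1+d_i^2)^{-1}=\Im m_1(z)\le3/5$. This forces $d_i^2\ge2/3$ for all $i$, and hence $\sum_id_i^{-2}\le\frac52\cdot\frac35$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fixed}]
For $x\in\Dc$, Lemma \ref{lem:gauss} gives $\|N(x)-\wh N(x)\|_2\le C$. By Lemma \ref{lem:far} and the Cauchy--Schwarz inequality, $\E[|N(x)-\wh N(x)|]\le Cg(x)$. By \eqref{eq:D}, the set $\Dc$ contributes at most $C\ell$ to the integrals in (i) and (iii).

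For $x\notin\Dc$, we use Lemma \ref{lem:gauss} and $\E[|\mathcal N|]=\sqrt{2/\pi}\,\|\mathcal N\|_2$ to obtain
\[
\Big|\E[|N(x)-\wh N(x)|]-\kappa\sqrt{\log(1+\varrho(x)^2)}\Big|\le C\log(2+g(x)).
\]
Integrating with \eqref{eq:cons} and \eqref{eq:D} proves (i). Likewise, $\E[|\E[N(x)-\wh N(x)|\Fc_r]|]\le C+\|\Mc_r\|_2$, which proves (iii). By \eqref{eq:Omega},
\[
\sup_{r'\le1/2}\ell(M_1,r')\le2\Big|\Big\{x:\sum_i(\lambda_i(1)-x)^{-2}>2\Big\}\Big|,
\]
so (iv) follows from Lemma \ref{lem:far} and \eqref{eq:D}.

It remains to prove (ii). Let $C_0$ be the constant in (i), and write $\Ec=\Ec(A,1)$. If $\kappa\Ec\ge2C_0\ell$, then (ii) follows from (i). Otherwise, it is enough to show that $\Delta(A,1)\ge c\ell$. In this case, by Markov's inequality and \eqref{eq:weak}, there is a universal $\Lambda\ge1$ such that $|\{\varrho>\Lambda\}|+|\{g>\Lambda\}|\le\ell/16$. By \eqref{eq:Omega}, the set
\[
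S:=\{1/(2\pi)<\varrho\le\Lambda,\ g\le\Lambda\}
\]
has measure at least $\ell/8$. Put $\varepsilon:=1/(20\Lambda)$. For $y\in S$, \eqref{eq:grho} gives
\[
\wh\nu([y-\varepsilon,y+\varepsilon])\le2\varepsilon\Im\wh m(y+\ii\varepsilon)\le2\varepsilon(\pi+1)\Lambda\le1/2.
\]
Since $N$ takes integer values, for every $x$ we get
\[
|N-\wh N|(x)+|N-\wh N|(x+\varepsilon)\ge\operatorname{dist}\big(\wh\nu((x,x+\varepsilon]),\mathbb Z\big)\ge\wh\nu\big(S\cap(x,x+\varepsilon]\big).
\]
Integration in $x$ yields $2\Delta(A,1)\ge\varepsilon\,\wh\nu(S)\ge\varepsilon\ell/(16\pi)$.
\end{proof}

\section{Uniform convergence of the empirical measure of eigenvalues}\label{sec:uniform}

Write $A=A^{(n)}$, $v_t:=R(t,t)$ and $\Psi_t:=nW_1(\mu^{(n)}_t,\nu^{(n)}_t)$. For $\mathbf x=(x_{i,j})_{i\le j}$, let $Y(\mathbf x)$ be the matrix built from $\mathbf x$ as in \eqref{eq:Y}. The Hoffman--Wielandt inequality gives
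\[
\sum_i|\lambda_i(Y(\mathbf x))-\lambda_i(Y(\mathbf x'))|\le\sqrt n\,\|Y(\mathbf x)-Y(\mathbf x')\|_{\mathrm{HS}}=\sqrt2\,|\mathbf x-\mathbf x'|.
\]
Thus $\Psi_t$ is a $\sqrt2$-Lipschitz function of $\mathbf X(t):=(X_{i,j}(t))_{i\le j}$, and this function depends on $t$ only through $v_t$.

We deduce the two theorems from the next proposition, which is proved afterwards.

\begin{Proposition}\label{prop:unif}
For $n\ge3$ and $0<\delta\le1/5$,
\[
\E\Big[\sup_t|\Psi_t-\E[\Psi_t]|\Big]\le C\Big(w+\ell_*\sqrt{\log(1/\delta)}+\sigma\sqrt{\delta\log n}\Big).
\]
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:fixed}(i), $|\E[\Psi_t]-\kappa\Ec_t|\le C\ell_t$. Gaussian concentration and $\pi\sqrt{v_t}\le\ell_t$ then give \eqref{eq:fixed}. Proposition \ref{prop:unif} with $\delta=1/(5\log n)$ gives \eqref{eq:unif}. With $\delta=1/5$ it gives the upper bound in \eqref{eq:order}, because $\ell_*+\sigma\sqrt{\log n}\le C\Ec_*$ by \eqref{eq:cons} and \eqref{eq:Ebounds}.

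For the lower bound, Proposition \ref{prop:fixed}(ii) yields $\E[\sup_t\Psi_t]\ge c\Ec_*$. Moreover, $\nu^{(n)}_t$ has the same mean as $\alpha^{(n)}$, so
\[
\Psi_t\ge|\tr(Y^{(n)}(t)-A)|=\Big|\sqrt{2/n}\sum_iX_{i,i}(t)\Big|.
\]
The process inside the last absolute value has the law of $\sqrt2X$. Hence $\E[\sup_t\Psi_t]\ge\sqrt2\,w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Suppose that $w<\infty$. By \eqref{eq:order} and \eqref{eq:Ebounds}, $\E[\sup_t\Psi_t]\le C(\sigma\sqrt n+w)$. For finite $\T$, the variable $\sup_t\Psi_t$ is a $\sqrt2\sigma$-Lipschitz function of a standard Gaussian vector. Therefore it exceeds its mean by more than $\sqrt n$ with probability at most $e^{-n/(4\sigma^2)}$. By monotone convergence, the same holds for countable $\T$. The Borel--Cantelli lemma and the inequality $d_L^2\le W_1$ show that $\sup_td_L(\mu^{(n)}_t,\nu^{(n)}_t)\to0$ almost surely. Free convolution does not increase the L\'evy distance \cite[Proposition 4.13]{BeVo}, so $d_L(\nu^{(n)}_t,\mu_t)\le d_L(\alpha^{(n)},\alpha)\to0$.

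Suppose now that $w=\infty$, and fix $n$. Write $Y^{(n)}(t)=A+\phi(t)I+Y^0(t)$, where $\tr Y^0(t)=0$. The Gaussian processes $\phi$ and $Y^0$ are uncorrelated, hence independent, and $\phi$ has the law of $\sqrt2X/n$. We can thus choose times $t_k$, measurable with respect to $\phi$, such that $|\phi(t_k)|\to\infty$ almost surely. By independence, $\E[\|Y^0(t_k)\|_{\mathrm{HS}}^2]\le(n+1)\sigma^2$. Fatou's lemma gives $\liminf_k\|Y^0(t_k)\|_{\mathrm{HS}}<\infty$ almost surely. Along a subsequence, the whole spectrum of $Y^{(n)}(t_k)$ therefore escapes to $+\infty$ or to $-\infty$. The family $\{\alpha\boxplus\sm_v;v\le\sigma^2\}$ is weakly compact, so the L\'evy distance tends to $1$ along this subsequence.
\end{proof}

Lemma \ref{lem:chain}(a) only compares times with equal variance. A union bound over the possible variances would cost $\sigma\sqrt{\log n}$, which is enough for \eqref{eq:order} but not for \eqref{eq:unif}. We avoid this loss by showing that most of the distance is created by the last part of the noise. For $r\le s$ and a symmetric matrix $M$, define
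\[
\Delta_{r,s}(M):=\E\Big[\int|N_s-\wh N_s|\,\ud x\ \Big|\ M_r=M\Big].
\]
For $r>0$, put $I_r:=[(1+\delta)r,(1+\delta)^2r]$ and
\[
\Gamma_r(M):=\sup_{s\in I_r}|\Delta_{r,s}(M)-\Delta(A,s)|.
\]
Both $\Delta_{r,s}(Y(\mathbf x))$ and $\Gamma_r(Y(\mathbf x))$ are $\sqrt2$-Lipschitz in $\mathbf x$.

\begin{Lemma}\label{lem:restart}
Let $0<\delta\le1/5$ and $\ell:=\ell(A,(1+\delta)^2r)$. Then $\E[\Gamma_r(M_r)]\le C\ell\sqrt{\log(1/\delta)}$.
\end{Lemma}

\begin{proof}
For $s\in I_r$, we mark with a tilde the objects attached to the free convolution started from $M_r$ and run for time $s-r$. Note that $\delta s/2\le s-r\le r/2$. Let $\wt\ell:=\sup_{r'\le r/2}\ell(M_r,r')$. By Proposition \ref{prop:fixed}(iv) and \eqref{eq:cons}, $\E[\wt\ell\,]\le C\ell$.

By \eqref{eq:contr}, the integral $\int|\wt N_s-\wh N_s|\,\ud x$ is nonincreasing in $s$. Call $\Xi$ its value at $s_0=(1+\delta)r$. We have
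\[
\wt N_{s_0}-\wh N_{s_0}=\E[N_{s_0}-\wh N_{s_0}|\Fc_r]-\E[N_{s_0}-\wt N_{s_0}|\Fc_r].
\]
We apply Proposition \ref{prop:fixed}(iii) to the first term. By the Markov property, we can also apply it to the second, with initial matrix $M_r$ and conditioning at time zero. This gives $\E[\Xi]\le C\ell\sqrt{\log(1/\delta)}$.

Fix $s\in I_r$. The triangle inequality gives $|\Delta_{r,s}(M_r)-\Delta(M_r,s-r)|\le\Xi$. By Proposition \ref{prop:fixed}(i),
\begin{equation}\label{eq:restart}
|\Delta_{r,s}(M_r)-\Delta(A,s)|\le\Xi+C(\ell+\wt\ell\,)+\kappa\,|\Ec(M_r,s-r)-\Ec(A,s)|.
\end{equation}
To bound the last term, rescale so that $s=1$, and put $\theta:=1-r\ge\delta/2$. Let $k(x):=|\wt m(x+\ii)-\wh m(x+\ii)|$. Integration by parts gives $\int k\,\ud x\le\pi\Xi$, and \eqref{eq:grho} gives $|\varrho-\wt\varrho|\le g+\wt g+k$. Consequently,
\begin{align*}
\big|\log(1+\varrho^2)-\log(1+\theta\wt\varrho^{\,2})\big|&\le\log(1/\theta)+2\log(1+g+\wt g+k)\\
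&\le3\log(1/\theta)+2\log(1+g)+2\log(1+\theta\wt g)+2k.
\end{align*}
We now use $|\sqrt a-\sqrt b|\le\sqrt{|a-b|}$ and $\sqrt{a+b}\le\sqrt a+1+b$, and integrate over the union of the two supports. By \eqref{eq:cons},
\[
|\Ec(M_r,s-r)-\Ec(A,s)|\le C(\ell+\wt\ell\,)\sqrt{\log(1/\delta)}+C\,\Xi.
\]
This bound does not depend on $s$. Inserting it in \eqref{eq:restart} and taking expectations completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
We may assume that $\sigma>0$ and $w<\infty$. Note that $\sigma\le Cw$ and $\pi\sigma\le\ell_*$. Recall that $\ell(A,s)\le6\ell_*$ for $s\le\sigma^2/n$. Below, $\ell_*$ enters only through these bounds.

\emph{Step 1: discretizing the variance.} Let $v_t'$ be $v_t$ rounded up to a multiple of $\sigma^2/n^2$. Replace $X_{i,j}(t)$ by $X_{i,j}(t)+\sqrt{v'_t-v_t}\,\gamma'_{i,j}$, where the $\gamma'_{i,j}$ are new independent standard Gaussian variables. By the Lipschitz bound and \eqref{eq:contr}, this changes each $\Psi_t$ by at most $\sqrt2\sigma|\gamma'|/n+\sigma$, a quantity with mean at most $3\sigma$. It increases $w$ by at most $\sigma$. We may therefore assume that $v_t$ takes at most $n^2+1$ values, all in $[0,\sigma^2]$.

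\emph{Step 2: splitting the noise.} Let $u_j:=\sigma^2(1+\delta)^{-j}$ for $j\ge0$. If $v_t>\delta\sigma^2$ and $u_{j+1}<v_t\le u_j$, set $v^*_t:=u_{j+2}$. If $v_t\le\delta\sigma^2$, set $v^*_t:=0$. Then $v_t-v_t^*\le2\delta\sigma^2$, and $v^*_t$ takes at most $\delta^{-2}$ nonzero values. Put $\theta_t:=v^*_t/v_t$, with $0/0=0$, and define
\[
\mathbf X^*(t):=\theta_t\mathbf X(t)+\sqrt{\theta_t(1-\theta_t)v_t}\;\gamma,
\]
where $\gamma$ is another independent standard Gaussian vector. The coordinates of $\mathbf X^*$ are independent copies of a process with variance $v^*_t$, whose absolute value has expected supremum at most $w+\sigma$. For each $t$, the vector $\mathbf X(t)-\mathbf X^*(t)$ is independent of $\mathbf X^*(t)$, and its coordinates have variance $v_t-v^*_t$. Hence
\[
P_t:=\E[\Psi_t\,|\,\mathbf X^*(t)]=\Delta_{v^*_t/n,\,v_t/n}\big(Y(\mathbf X^*(t))\big).
\]

\emph{Step 3: the difference $\Psi_t-P_t$.} Conditional Gaussian concentration gives $\|\Psi_t-P_t\|_{\psi_2}\le C\sigma\sqrt\delta$. Suppose that $v_t=v_{t'}$. Then $\mathbf X^*(t)-\mathbf X^*(t')=\theta_t(\mathbf X(t)-\mathbf X(t'))$. By Lemma \ref{lem:chain}(a), both $\Psi_t-\Psi_{t'}$ and $P_t-P_{t'}$ have sub-Gaussian norm at most $Cd(t,t')$. Lemma \ref{lem:chain}(b), with the classes defined by the value of $v_t$, yields
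\[
\E\Big[\sup_t|\Psi_t-P_t|\Big]\le C\big(w+\sigma\sqrt{\delta\log n}\big).
\]

\emph{Step 4: the difference $P_t-\E[\Psi_t]$.} This vanishes if $v^*_t=0$. Otherwise $v_t/n\in I_{v^*_t/n}$, and so
\[
|P_t-\E[\Psi_t]|\le\Gamma_{v^*_t/n}\big(Y(\mathbf X^*(t))\big)=:Z_t.
\]
Since $(1+\delta)^2v^*_t\le\sigma^2$, Lemma \ref{lem:restart} gives $\E[Z_t]\le C\ell_*\sqrt{\log(1/\delta)}$. Gaussian concentration gives $\|Z_t-\E[Z_t]\|_{\psi_2}\le C\sigma$. We apply Lemma \ref{lem:chain} to $Z_t-\E[Z_t]$ and the process $\mathbf X^*$, with the classes defined by the value of $v^*_t$. We obtain
\[
\E\Big[\sup_tZ_t\Big]\le C\big(w+(\ell_*+\sigma)\sqrt{\log(1/\delta)}\big).
\]
Together with Step 3, this proves the proposition.
\end{proof}

\end{document}
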